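\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Infinite monodromy of braid loops from an odd trace}
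\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals and Ng that their purple-box Legendrian loops act with infinite order on the Legendrian contact DGA, with an entire orbit coming from a Lagrangian filling. It suffices that a connected filling send the trace of a certain $2\times2$ matrix to $1\in\F_2$. We obtain such a filling from the five fillings of the trefoil by the pigeonhole principle. The proof involves no signs and never computes the augmentation of a filling. It treats all the links together, as members of a two-parameter family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In this article we reprove the main theorem of R.~Casals and L.~Ng \cite[Theorem 1.1]{CN}, at full strength and for a larger family of links. Their loops act on the Legendrian contact DGA through a $2\times2$ matrix $M$. The difficulty is to find a Lagrangian filling for which the powers of $M$ can be told apart. We show that one bit of information about the filling is enough, namely the parity of the trace of $M$, and that this bit can be obtained by counting.

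\subsection{Context}
K\'alm\'an \cite{Kalman} introduced the monodromy of a Legendrian loop on the DGA and gave examples of finite order. Casals and Gao \cite{CG} used loops and microlocal sheaves to find links with infinitely many fillings. Monodromy of infinite order on the DGA was then established in \cite{CN}. That proof develops a formula over $\Z$ for saddle cobordism maps, valid also at certain non-simple chords. It applies the formula to six fillings with six to eight saddles each, and checks in each case that a matrix of Laurent polynomials can be made positive.

The closest later work is that of Capovilla-Searle and Casals \cite{CSC}. For the two links $\La_{1,1}$ and $\La_1$ defined below, they prove that the orbit is entire already in characteristic two, by counting lattice points in Newton polytopes. This removes the signs, but still starts from explicit formulas for the augmentations. For rainbow closures of positive braids, loops have also been studied through cluster algebras \cite{GSW,Hughes}.

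We follow \cite{CSC} in working modulo $2$. The new simplifications are these.

(i) A parity criterion replaces positivity and Newton polytopes.

(ii) The inequality $5>4$ replaces the computation of augmentations. We need the map of only one saddle, a simple one, with coefficients in $\F_2$. It is covered by the original formula of Ekholm, Honda and K\'alm\'an \cite{EHK}.

(iii) There is one base case rather than six.

The price is that our filling is only located among five explicit candidates. From \cite{CN} we keep the Lagrangian diagram and the two matrix formulas of Section~\ref{sec:DGA}, which we prove again. No result of \cite{CN} is assumed.

\subsection{Main Results}
For a positive braid word $w$, let $\wt\La(w)\subset J^1\S^1$ be the Legendrian link with front $w$. Let $\La(w)\subset(\R^3,\xi_{\rm st})$ be its satellite along the standard unknot $U$. Thus $\La(\s_1^4)=A_0\cup B_0$ is a Hopf link. For $a,b\geq1$, let $A$ and $B$ be the satellites of $A_0$ and $B_0$ with patterns $\wt\La(\s_1^b)$ and $\wt\La(\s_1^a)$, and set
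$$\La_{a,b}:=A\cup B=\La(\chi^4\s_3^a\s_1^b),\qquad \chi:=\s_2\s_1\s_3\s_2.$$
Satellites of this form also appear in \cite[Section 5]{Hughes}. Similarly, $\La_n=\La((\s_2\s_1^2\s_2)^3\s_1^n)$ is obtained from $\La(\s_1^6)$ by replacing one component with its satellite with pattern $\wt\La(\s_1^n)$. The \emph{purple-box loop} $\vartheta$ rotates the pattern $\wt\La(\s_1^b)$, respectively $\wt\La(\s_1^n)$, once around $\S^1$ and fixes the rest of the link. The list $\mathcal H$ of \cite{CN} consists of
$$\La_n\ (n\geq1),\qquad \La(\wt D_n)=\La_{2,n-2}\ (n\geq4),\qquad \La_{1,1},\ \La_{1,2},\ \La_{2,1}.$$

The loop $\vartheta$ sweeps out a Lagrangian concordance $L_\vartheta$, which induces a map $\Theta=\SA(L_\vartheta)$ from the DGA $\SA_\La$ to itself. A filling $L$ induces an augmentation $\e_L:\SA_\La\to\Z[H_1(L)]$. Following \cite{CN}, its $\vartheta$-orbit is \emph{entire} if an identity
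$$\varphi\circ\e_L\circ\Theta^k=\e_L\circ\Theta^l,\qquad \varphi\in\Aut(\Z[H_1(L)]),\quad k,l\in\N,$$
forces $k=l$. We use the same term for augmentations to other rings.

\begin{thm}\label{thm:main}
Let $\La=\La_{a,b}$ with $a,b\geq1$, or $\La=\La_n$ with $n\geq1$. Then $\La$ has an exact Lagrangian filling $L$ such that the $\vartheta$-orbit of $\e_L$ is entire. In particular, $\SA(L_\vartheta)$ has infinite order. Both statements hold over $\Z$ and also modulo $2$.
\end{thm}

As in \cite{CN}, the geometric consequence is the following.

\begin{cor}\label{cor:fillings}
The fillings $L\#L_\vartheta^k$, $k\in\N$, are pairwise not Hamiltonian isotopic.
\end{cor}

{\bf Organization.} Section~\ref{sec:prelim} states the results that we quote and supplies the isotopies and the saddle that we need. Section~\ref{sec:DGA} describes the DGA and its monodromy. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:fillings}.

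\section{Legendrian Links and Cobordism Maps}\label{sec:prelim}

In this section we collect the geometric input. All cobordisms are oriented, embedded, exact and of Maslov number $0$.

\subsection{Background}\label{ssec:background}
The integral maps in Theorem~\ref{thm:main} are the signed versions \cite{Karlsson} of the disk counts in \cite{EHK}. Every automorphism of $\Z[H_1(L)]$ descends to $\F_2[H_1(L)]$, so it suffices to prove the theorem modulo $2$.

From now on $\SA_\La$ is the DGA of \cite{Chekanov} over $\F_2$, with an invertible variable for one base point on each component. An \emph{augmentation} is a DGA map to a commutative $\F_2$-algebra placed in degree $0$. Two augmentations $\e,\e'$ are \emph{homotopic} if $\e+\e'=K\dd$ for an $(\e,\e')$-derivation $K$ of degree $1$. If no Reeb chord has negative degree, this means $\e=\e'$. For a filling $L$, the map $\e_L$ sends each base point to the homology class of its component. Sending all classes to $1$ gives an augmentation $\rho_L:\SA_\La\to\F_2$.

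We use four results from \cite{EHK}.

\begin{itemize}
\item[(a)] (Theorems 1.2 and 1.3, Section 3.) A cobordism $\Sigma$ from $\La_-$ to $\La_+$ induces a DGA map $\Phi_\Sigma:\SA_{\La_+}\to\SA_{\La_-}$, counting holomorphic disks with one positive puncture. Up to DGA homotopy, it is independent of the almost complex structure, invariant under exact Lagrangian isotopy, compatible with concatenation, and the identity for a cylinder. The homotopies also count disks with one positive puncture.

\item[(b)] (Section 6.) A Legendrian isotopy induces Chekanov's homotopy equivalence. This is the identity if the Lagrangian diagram does not change. A triple point move whose triangle has two positive corners $r',r''$ and one negative corner $r$ acts by $r\mapsto r+r'r''$, fixing the other generators. Any other triple point move acts by the identity.

\item[(c)] (Definition 6.16, Proposition 6.18.) The oriented resolution of a contractible degree $0$ chord $e$ of $\La_+$ gives a saddle cobordism. Call $e$ \emph{simple} if every possibly broken disk on $\R\times\La_+$, with positive punctures at one chord $c\neq e$ and at $k\geq2$ copies of $e$, has index greater than $k$.\footnote{The strict inequality is the correction recorded in \cite[Remark 4.4]{CN}. It implies the condition printed in \cite{EHK}.} In that case, with $\F_2$ coefficients, $\Phi(e)=1$. For $c\neq e$, the element $\Phi(c)+c$ is a sum over the index $1$ disks with exactly two positive punctures, at $c$ and $e$. Each disk contributes the word of its negative punctures, with $e$ set to $1$.

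\item[(d)] (Theorem 1.6 and its proof in Section 8.) The rainbow closure of $\s_1^3$, which is the max-tb right-handed trefoil, has five connected fillings with pairwise non-homotopic $\F_2$-valued augmentations.
\end{itemize}

\subsection{Two Legendrian isotopies}
Let $\Delta_n$ be the half twist on $n$ strands. We use two standard moves on fronts. First, $\La(w\Delta_n^2)$ is isotopic to the rainbow closure of $w$, since the two half twists cancel the crossings at the cusps. Second, if $\s_{n-1}$ occurs exactly once in $w$, then a Reidemeister~I move on the rainbow closure deletes this letter and the innermost strand. Note also the relation
\begin{equation}\label{eq:braid}
\s_2^2\s_1\s_2=\s_1\s_2\s_1^2.
\end{equation}

\begin{lemma}\label{lem:trefoil}
Replacing the first factor $\s_2^2$ of $\chi^4\s_3\s_1$ by $\s_2$ turns $\La_{1,1}$ into the max-tb right-handed trefoil.
\end{lemma}

\begin{proof}
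The half twist $\Delta_4=\chi\s_3\s_1=(\s_2\s_1\s_3)^2$ commutes with $\s_2$ and $\chi$. The replacement turns $\chi^2$ into $\Delta_4\s_2$, so the new braid is $\Delta_4\s_2\chi\Delta_4=\s_2^2\s_1\s_3\s_2\Delta_4^2$. In the rainbow closure, delete $\s_3$, apply \eqref{eq:braid}, and delete $\s_2$. This leaves $\s_1^3$.
\end{proof}

The next lemma extends the isotopy $\La_2\cong\La(\wt D_5)$ noted in \cite{CN}.

\begin{lemma}\label{lem:Lambdan}
There is a Legendrian isotopy from $\La_{3,n}$ to $\La_n$ which conjugates the two purple-box loops, up to homotopy.
\end{lemma}

\begin{proof}
For $a=3$ we have $A_0\cup B=\La((\s_1\s_2^2\s_1)^2\s_2^3)$. Since $\Delta_3^2=\s_1\s_2^2\s_1\s_2^2$ is central, \eqref{eq:braid} shows that this braid equals $\s_1^2\s_2\s_1^2\Delta_3^2$. Deleting $\s_2$ gives an isotopy from $A_0\cup B$ to $\La(\s_1^4\Delta_2^2)=\La(\s_1^6)$. A rotation of $\S^1$ exchanges the components of $\La(\s_1^6)$, so we may send $A_0$ to either one. Carry a standard neighborhood of $A_0$ along the isotopy, and rotate the pattern $\wt\La(\s_1^n)$ inside it at each time. This is a family of loops joining the two purple-box loops.
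\end{proof}

\subsection{Pinch moves}\label{ssec:pinch}
A factor $\s_i^2$ in a front bounds a bigon. After an isotopy, this bigon contains a single Reeb chord $e$, which is contractible and of degree $0$. Resolving $e$ replaces $\s_i^2$ by $\s_i$. The resulting saddle cobordism, in $\R\times\R^3$ or in $\R\times J^1\S^1$, is called a \emph{pinch}.

\begin{lemma}\label{lem:pinch}
The pinch from $\La_-=\La(w\s_iw')$ to $\La_+=\La(w\s_i^2w')$ can be chosen so that $\rho\mapsto\rho\circ\Phi$ is injective on homotopy classes of $\F_2$-valued augmentations.
\end{lemma}

\begin{proof}
By (b) we may isotope the ends. Arrange that, near $e$, the height difference of the two strands has three consecutive critical points: a negative minimum $e_-$, the positive maximum $e$, and a negative minimum $e_+$. Arrange also that every other strand has a different slope there. In the Lagrangian diagram, the two positive quadrants at $e$ then lie in two empty bigons. Their other corners, at $e_\pm$, are positive as well.

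We claim that a nontrivial disk $u$, other than these bigons, has index greater than its number of positive punctures at $e$. Recall that $\ind(u)-1$ is the total branching weight of the Lagrangian projection of $u$. A corner covering $2j+1$ quadrants has weight $j$. A branch point $z\mapsto z^{j+1}$ has weight $j$ on the boundary and $2j$ in the interior. So we need one unit of weight for each positive corner at $e$, and a non-convex corner supplies its own.

A convex corner belongs to a component $D$ of the preimage of an open bigon. If $D$ has degree $m\geq2$, it has at most $m$ such corners and interior weight at least $2(m-1)\geq m$. If $m=1$, then $\dd u$ meets a branch point along an edge of $D$, as otherwise $u$ would be the bigon. Such a branch point serves at most two corners, and only one if $j=1$. This proves the claim.

The bigons have index $1$ and no negative punctures, and the index is additive under breaking. Hence $e$ is simple. By (c), $\Phi$ sends $e\mapsto1$ and $e_\pm\mapsto e_\pm+1$, and fixes the other chords. It therefore identifies $\SA_{\La_-}$ with $\SA_{\La_+}/(e+1)$. A homotopy $K$ between $\rho\circ\Phi$ and $\rho'\circ\Phi$ kills $e+1$ for degree reasons, and both augmentations kill $e+1$ too. So $K$ descends to a homotopy between $\rho$ and $\rho'$.
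\end{proof}

\begin{remark}
Flanking $e$ by two bigons is the mini-dip of \cite[Appendix A]{CN}, or the double dip of \cite{GSW}. Surjectivity of saddle maps is used in a similar way in \cite[Proposition 7.5]{CN}. Injectivity in fact holds for all exact cobordisms, by the much deeper results of \cite{Pan} and \cite[Theorem 1.4]{CLLMPT}, which we do not need.\hfill$\Box$
\end{remark}

\section{The DGA of $\La_{a,b}$ and its $\vartheta$-monodromy}\label{sec:DGA}

In this section we express the differential and the monodromy through K\'alm\'an's path matrices \cite{Kalman-braid}. The underlying formulas are special cases of \cite[Propositions 5.2 and 5.3]{CN}.

\subsection{The augmentation equations}
The pattern $\wt\La(\s_1^n)$ is the $1$-jet of the two-valued function $\pm\cos(n\theta/2)$. Its Lagrangian diagram is again the closed braid $\s_1^n$, and reparametrizing $\theta$ moves the crossings into any given arc. Take all satellites thin. The Lagrangian diagram of $\La_{a,b}$ then consists of four parallel copies of the figure-eight diagram of $U$, with $\chi^4\s_3^a\s_1^b$ inserted in the counterclockwise lobe. Number the strands from the outside of this lobe inwards. The Reeb chords are:
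\begin{itemize}
\item sixteen chords $c_{ij}$ of degree $1$, at the crossing of the figure eight;
\item sixteen \emph{mixed} chords of degree $0$ in $\chi^4$, between $A$ and $B$;
\item the \emph{box} chords $p_1,\ldots,p_b$ of $A$ and $q_1,\ldots,q_a$ of $B$, of degree $0$.
\end{itemize}
Place the base points at the right end of the braid. Let $t_i$ be the variable on strand $i$, with $t_i=1$ if that strand has no base point.

For a scalar or a $2\times2$ block $X$, write $P(X)=\left(\begin{smallmatrix}0&1\\1&X\end{smallmatrix}\right)$. A crossing $r$ of type $\s_i$ has matrix $P_i(r)$, which is the identity with $P(r)$ inserted in rows and columns $i,i+1$. The \emph{path matrix} of a braid is the product of these matrices, with diagonal matrices for base points. It counts left-to-right paths that may turn from a descending strand onto an ascending one. For one copy of $\chi$,
$$P_2(r_1)P_1(r_2)P_3(r_3)P_2(r_4)=P(X),\qquad X=\begin{pmatrix}r_2&r_1\\r_4&r_3\end{pmatrix}.$$
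So the mixed chords form four matrices $X_1,\ldots,X_4$. The two boxes have path matrices
$$M=P(p_1)\cdots P(p_b)\diag(t_1,t_2),\qquad N=P(q_1)\cdots P(q_a)\diag(t_3,t_4).$$
When an augmentation is fixed, we use the same letters for their images.

\begin{prop}\label{prop:equations}
Every augmentation of $\La_{a,b}$ satisfies
\begin{equation}\label{eq:aug}
\begin{aligned}
X_1&=X_3M, &\qquad M^{-1}&=1+X_2X_3,\\
X_4&=MX_2, &\qquad N^{-1}&=1+X_3MX_2.
\end{aligned}
\end{equation}
If it takes values in $\F_2$, then $\tr M=\tr N$.
\end{prop}

\begin{proof}
The negative corners of a disk in $\dd c_{ij}$ have degree $0$. Its boundary therefore follows the figure eight and turns only within the braid. It cannot run along both lobes, since its winding numbers around them would have opposite signs. The empty lobe contributes the identity matrix to $(\dd c_{ij})$, and the other lobe contributes the path matrix. Hence every augmentation satisfies
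$$P(X_1)P(X_2)P(X_3)P(X_4)\diag(M,N)=1.$$
Solving for $P(X_2)P(X_3)$, with $P(X)^{-1}=\left(\begin{smallmatrix}X&1\\1&0\end{smallmatrix}\right)$, gives
$$\begin{pmatrix}1&X_3\\X_2&1+X_2X_3\end{pmatrix}
=\begin{pmatrix}X_1M^{-1}X_4+N^{-1}&X_1M^{-1}\\M^{-1}X_4&M^{-1}\end{pmatrix},$$
which is \eqref{eq:aug}. In particular $M=1+MX_2X_3$. The $2\times2$ identity has trace $0$, so $\tr M=\tr(X_3MX_2)=\tr N^{-1}$. Over $\F_2$ we have $\det N=1$, and thus $\tr N^{-1}=\tr N$.
\end{proof}

\subsection{The monodromy}
We let $\vartheta$ carry the box of $A$, with its base points, from right to left through the braid. Reversing the direction replaces $M$ by $M^{-1}$ in the next formula, and makes no difference to Section~\ref{sec:proof}.

\begin{prop}\label{prop:monodromy}
For every augmentation $\e$ and every $k\in\N$,
$$\e\Theta^k(M)=\e(M),\qquad \e\Theta^k(X_2)=\e(M)^k\e(X_2).$$
\end{prop}

\begin{proof}
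By induction we may take $k=1$. The strands of $A$ stay $C^1$-close to $A_0$ during the loop. So the diagram changes only when a box chord or a base point passes a transverse strand. Near the crossing of the figure eight, a triple point move involves chords of degrees $0,1,1$. By (b) it changes no chord of degree $0$, and neither does a base point move there.

Inside the braid, a triple point move is a braid relation, and the negative corner of its triangle is the middle crossing. The identity
$$P_1(r')P_2(r+r'r'')P_1(r'')=P_2(r'')P_1(r)P_2(r')$$
shows that the substitution in (b) carries the old path matrix to the new one, as observed in \cite{Kalman-braid}. The same holds for a base point move, which multiplies one chord by $t_i^{\pm1}$. A box chord is never the middle crossing, so $M$ is fixed. The matrix $X_2$ changes only while the box passes the second copy of $\chi$. After applying $\e$, we therefore have
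$$P(\Theta X_2)\diag(M,1)=\diag(1,M)P(X_2),$$
and the lower right block reads $\Theta X_2=MX_2$.
\end{proof}

\section{Proof of Infinite Monodromy}\label{sec:proof}

We now prove Theorem~\ref{thm:main}, beginning with an outline.

\subsection{The strategy}
The proof is organized around the following notion.

\begin{definition}
An $\F_2$-valued augmentation of $\La_{a,b}$ is \emph{odd} if $\tr M=1$, or equivalently $\tr N=1$. Otherwise it is \emph{even}. A filling $L$ is \emph{odd} if it is connected and $\rho_L$ is odd.\hfill$\Box$
\end{definition}

There are three steps.
\begin{itemize}
\item[(i)] The link $\La_{1,1}$ has an odd filling, by counting.
\item[(ii)] Every $\La_{a,b}$ has one, because the parity can be read in one box while the other box is enlarged.
\item[(iii)] An odd filling has an entire orbit, by algebra.
\end{itemize}

\subsection{An odd filling of $\La_{1,1}$}

\begin{prop}\label{prop:base}
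The link $\La_{1,1}$ has an odd filling.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:trefoil} there is a pinch from the trefoil to $\La_{1,1}$. Concatenate it with the five fillings in (d). By Lemma~\ref{lem:pinch}, we obtain five connected fillings of $\La_{1,1}$ with distinct $\F_2$-valued augmentations. It remains to see that $\La_{1,1}$ has at most four even augmentations.

Here $\tr M=p_1$ and $\tr N=q_1$, so an even augmentation has $M=N=W$, where $W=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $J=1+W$, so that $J^2=0$ and $JW=WJ=J$. By \eqref{eq:aug}, the augmentation is determined by $(X_2,X_3)$, and
$$X_2X_3=J=X_3WX_2.$$
Evaluating each of $X_2X_3WX_2$ and $X_3WX_2X_3$ in two ways shows that $X_2$ and $X_3$ commute with $J$. Thus they lie in the centralizer $\{0,1,W,J\}$ of $J$. As their product is $J$, the pair is one of $(1,J)$, $(W,J)$, $(J,1)$, $(J,W)$.
\end{proof}

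\subsection{Odd fillings of $\La_{a,b}$}

\begin{prop}\label{prop:general}
For all $a,b\geq1$, the link $\La_{a,b}$ has an odd filling.
\end{prop}

\begin{proof}
Given an odd filling $L$ of $\La_{a,b}$, we construct one of $\La_{a,b+1}$. Let $\Gamma\subset\R_t\times J^1\S^1$ be a pinch from $\wt\La(\s_1^b)$ to $\wt\La(\s_1^{b+1})$, cylindrical outside $0\leq t\leq T$. After a shear $z\mapsto z+g(t)$ with $g$ supported in $[0,T]$, its primitive vanishes on both ends. Scale the fibers of $J^1\S^1$ by a small $\delta>0$ and place $\Gamma$ along $A_0$. Scale the pattern of $B$ by $\delta$ as well. Then $\Sigma=\Gamma\cup(\R\times B)$ is an exact cobordism from $\La_{a,b}$ to $\La_{a,b+1}$. Neither $T$ nor the diagrams of the ends depend on $\delta$.

The chords $q_i$ have length $O(\delta)$, while the lengths of the mixed chords and of the $c_{ij}$ are bounded below. By Stokes' theorem, a negative puncture of a disk is at most $e^T$ times as long as its positive puncture. For small $\delta$, a disk with positive puncture $q_i$ therefore has negative punctures only at box chords. Its boundary cannot pass to $\Gamma$, and so lies on $\R\times B$.

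Consequently $\Phi_\Sigma(q_i)$ is computed by the cylinder $\R\times B$. By (a) it equals $q_i+\dd K(q_i)$, where $K$ is a homotopy for the sublink $B$. The element $K(q_i)$ has degree $1$, so it vanishes by the same length bound. Hence $\Phi_\Sigma(q_i)=q_i$. It follows that $\rho_{L\#\Sigma}(N)=\rho_L(N)$, and the connected filling $L\#\Sigma$ is odd.

Exchanging the roles of $(A,M)$ and $(B,N)$ gives an odd filling of $\La_{a+1,b}$. The result follows by induction from Proposition~\ref{prop:base}.
\end{proof}

\subsection{From an odd trace to an entire orbit}
Let $H$ be a free abelian group of finite rank, written multiplicatively. Its elements, which we call monomials, are exactly the units of $\F_2[H]$.

\begin{lemma}\label{lem:algebra}
Let $M\in\GL_2(\F_2[H])$. Suppose that $\tr M$ has an odd number of terms and that $\det M$ is not a square in $H$. If $\varphi\in\Aut(\F_2[H])$, $d\in\Z$ and $0\neq v\in\F_2[H]^2$ satisfy
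$$\varphi(M)=M,\qquad \varphi(v)=M^dv,$$
then $d=0$.
\end{lemma}

\begin{proof}
We are free to replace $(\varphi,d)$ by $(\varphi^j,jd)$ with $j\geq1$. Since $\varphi$ permutes the finitely many monomials occurring in $M$, we may assume that it fixes the subgroup $H_0$ they generate pointwise. Split $v=\sum_C v_C$ according to the cosets $C\in H/H_0$. The entries of $M^{\pm1}$ lie in $\F_2[H_0]$, so
$$\varphi(v_C)=M^dv_{\varphi(C)}.$$
Thus $\varphi$ permutes the finitely many cosets with $v_C\neq0$, and we may assume that it fixes one of them, $C=g_0H_0$. On this coset $\varphi$ is multiplication by the monomial $h=\varphi(g_0)/g_0$. Hence $M^dv_C=hv_C$, and $M$ has an eigenvalue $\lambda$ with $\lambda^d=h$.

Suppose that $d\neq0$. Then $\lambda=\zeta g$, with $\zeta\in\overline{\F}_2^{\,*}$ and $g=h^{1/d}\in H\otimes\Q$. In the domain $\overline{\F}_2[H\otimes\Q]$ we get
$$\tr M=\zeta g+\zeta^{-1}g^{-1}\det M.$$
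The left side has an odd number of terms. So the monomials $g$ and $g^{-1}\det M$ coincide, and they give the only term of $\tr M$. Then $g\in H$ and $\det M=g^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\La=\La_{a,b}$, and let $L$ be an odd filling, given by Proposition~\ref{prop:general}. Set $H=H_1(L)$ and evaluate all matrices under $\e_L$. Since $\rho_L$ is odd, $\tr M$ has an odd number of terms. In particular $M\neq1$, and so $X_2\neq0$ by \eqref{eq:aug}. Moreover $\det M=\e_L(t_1t_2)$ is the class of $A$ in $H$. As $L$ is connected, it contains an arc from $A$ to $B$. This arc has intersection number $\pm1$ with the class of $A$, which is therefore not a square.

Suppose that $\varphi\circ\e_L\circ\Theta^k=\e_L\circ\Theta^l$. Proposition~\ref{prop:monodromy} gives
$$\varphi(M)=M,\qquad\varphi(M^kX_2)=M^{l-k}\cdot M^kX_2.$$
Lemma~\ref{lem:algebra}, applied to a nonzero column of $M^kX_2$, gives $k=l$. Thus the orbit is entire, and $\Theta$ has infinite order.

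This argument evaluated the augmentations only on cycles, so the orbit is entire already on homology. By Lemma~\ref{lem:Lambdan}, together with (a) and (b), an isotopy induces a quasi-isomorphism $\Psi:\SA_{\La_n}\to\SA_{\La_{3,n}}$ that intertwines the two monodromies on homology. Concatenating an odd filling $L$ of $\La_{3,n}$ with this isotopy gives a filling of $\La_n$. Its augmentation is $\e_L\circ\Psi$, whose orbit is therefore entire.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fillings}]
By Lemma~\ref{lem:Lambdan} we may take $\La=\La_{a,b}$, with components numbered $1,\ldots,m$. The map $\e_L$ depends on paths in $L$ joining these components. Changing the paths multiplies the value on a chord from component $j$ to component $i$ by $u_iu_j^{-1}$, for some $u_i\in H_1(L)$. As in \cite[Section 3.3]{CN}, multiply this value by $s_is_j^{-1}$, where the $s_i$ are new variables. The change of paths is then absorbed by an automorphism of $\F_2[H_1(L)\oplus\Z^m]$. So, by (a), isotopic fillings give enlarged augmentations that differ by an automorphism. The preceding proof applies unchanged with $H=H_1(L)\oplus\Z^m$, and excludes this for $L\#L_\vartheta^k$ and $L\#L_\vartheta^l$ when $k\neq l$.
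\end{proof}

\end{document}
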